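\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\title{Simplifying the construction of non-2-colorable hypergraphs with few edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\expt}{\mathbb{E}}
\newcommand{\prob}{\mathrm{Pr}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
A probabilistic argument of Erd\H{o}s gives $k$-graphs with $O(k^2\,2^k)$ edges that have no proper two coloring.
Kozik constructed such $k$-graphs deterministically with $2^{k+\Theta((k\log(k))^{1/2})}$ edges, using expanders and hitting sets for combinatorial rectangles.
We show that the submatrices of one fixed shape in a suitable matrix already attain this bound.
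The proof is a single averaging argument.
An independent, longer argument lowers the number of edges to $2^k\,k^{O(\log(k))}$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s \cite{Erd1964} showed in 1964 that there are $k$-graphs\footnote{hypergraphs in which every edge has exactly $k$ vertices} with $O(k^2\,2^k)$ edges that are not two colorable.
His edges are drawn at random.
Gebauer \cite{Gebauer13} was the first to reach $2^{k+o(k)}$ edges deterministically, with a construction of size $2^{k+\Theta(k^{2/3})}$.
Kozik \cite{Kozik21} refined her construction and proved that a $k$-graph that is not two colorable can be built deterministically with $2^{k+\Theta((k\log(k))^{1/2})}$ edges.

The purpose of this note is to give a short proof of Kozik's theorem.
The whole proof is in Section~\ref{sec:simple}, which can be read on its own.
It finds a monochromatic submatrix in a colored matrix by the classical double counting of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.
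Up to constant factors, our matrix has the dimensions used by Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} to bound size Ramsey numbers of complete bipartite graphs (see also \cite[Proposition~2.1]{CFW}).
We give their argument in full.
What we add is the observation that, for the right shape, there are few enough submatrices to take all of them as edges.

Section~\ref{sec:further} is not needed for Kozik's theorem.
It shows that a more economical choice of submatrices gives a deterministic construction with $2^k\,k^{O(\log(k))}$ edges.
We are not aware of an earlier construction of that size.

\bigskip

Logarithms are to base $2$.
All colorings assign \emph{red} or \emph{blue} to the vertices, and a hypergraph is \emph{two colorable} if some coloring leaves no edge monochromatic.
We write $|H|$ for the number of edges of $H$.

\section{Constructions of Gebauer and Kozik}

We outline the earlier constructions for comparison only.
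In both of them the vertices are the entries of a matrix with $2t-1$ rows of length $s=\Theta((k/t)\,2^t)$.
An edge is obtained by selecting $t$ rows, shifting each of them cyclically, and selecting $k/t$ columns of the result.
If at least half of each selected row is red, then after random shifts a given column is red with probability at least $2^{-t}$.
So some shifts produce $k/t$ red columns.

The columns can be selected in $2^{k+\Theta(k/t)}$ ways.
Gebauer combines each selection with all $s^t$ sequences of shifts.
Kozik proves that $2^{O(t\log(t))}$ sequences suffice.
He encodes the shifts by labels of a binary tree, and at each level of the tree he applies the expander-based hitting sets of Linial, Luby, Saks and Zuckerman \cite{llsz}.

We avoid shifts by making the matrix taller.
With $2t^2$ rows, the random selection of $t$ rows does the work of the random shifts, and there are only $2^{O(t\log(t))}$ such selections.
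Nothing is left to derandomize.

\section{Simplified construction}
\label{sec:simple}

\subsection{Main construction}
For $k\geq 2$, put
\[
    t=\left\lceil (k/\log(k))^{1/2}\right\rceil, \qquad \ell=\lceil k/t\rceil, \qquad s=2^{t+2}\,\ell .
\]
The vertices are the entries of a matrix with $2t^2$ rows and $s$ columns.
The edges are given by the following rule.

\begin{quote}\ttfamily\raggedright
For each
\begin{enumerate}
    \item set $T$ of $t$ rows,
    \item and set $I$ of $\ell$ columns,
\end{enumerate}
make an edge of the first $k$ entries of the submatrix $T\times I$, read column by column.
\end{quote}

Since $t\ell\geq k$, this defines a $k$-graph.
We show that every coloring has a monochromatic edge.

In each column some color occurs at least $t^2$ times.
By symmetry we may assume that at least $s/2=2^{t+1}\ell$ columns have at least $t^2$ red entries each.
Choose $T$ uniformly at random.
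Any one of these columns is red in all the rows of $T$ with probability at least
\[
    \prod_{i=0}^{t-1}\frac{t^2-i}{2t^2-i}
    \;\geq\; 2^{-t}\prod_{i=0}^{t-1}\left(1-\frac{i}{t^2}\right)
    \;\geq\; 2^{-t}\left(1-\sum_{i=0}^{t-1}\frac{i}{t^2}\right)
    \;\geq\; 2^{-t-1}.
\]
On average, therefore, at least $\ell$ columns are red in all the rows of $T$.
Hence some submatrix $T\times I$ is entirely red, and so is its edge.

\subsection{Counting}
Using $\binom{a}{b}\leq(\eul a/b)^b$ and $t\ell<k+t$, we bound the number of edges by
\[
    \binom{2t^2}{t}\binom{s}{\ell}
    \;\leq\; (2\eul t)^t\,(4\eul)^\ell\,2^{t\ell}
    \;\leq\; 2^k\,(4\eul t)^t\,(4\eul)^{\ell}.
\]
An edge meets every column of $I$ and so determines $I$.
Thus there are also at least $\binom{s}{\ell}\geq(s/\ell)^\ell\geq 2^{k+2\ell}$ edges.
Both $t\log(4\eul t)$ and $\ell$ are $\Theta((k\log(k))^{1/2})$, so the number of edges is
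\[
    2^{k+\Theta((k\log(k))^{1/2})}.
\]
The edges are listed by running through the pairs $(T,I)$, in time polynomial in $k$ per pair.
This completes the proof of Kozik's theorem. \qed

\section{Using fewer sets of columns}
\label{sec:further}

The factor $(4\eul)^\ell$ above comes from allowing every set of $\ell$ columns.
It is enough to use a family of $\ell$-sets that has a member inside every large set of columns.
Call a hypergraph \emph{$p$-unavoidable} if every set that consists of at least a fraction $p$ of its vertices contains an edge.

Such hypergraphs are known as Tur\'an systems.
Ahle \cite{Ahle} constructed $r$-uniform ones whose size exceeds $p^{-r}$ by a factor $2^{O(r^{1/2}\log(r))}$, times a factor polynomial in the number of vertices.
His work builds on the splitters of Naor, Schulman and Srinivasan \cite{NSS}.
Like Ahle, we use hashing and let one vertex stand for several alternatives.
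Our recursion doubles the size of the edges with one pairwise independent choice per level, an idea familiar from Nisan's generator \cite{Nisan}.
Kozik's tree also works by doubling, level by level.

\subsection{Doubling}
Let $H$ be an $r$-graph with vertex set $V$, and let $c$ be a positive integer.
Let $q$ be the least prime with $q\geq 20c^2$.
By Bertrand's postulate, $q\leq 40c^2$.
The vertices of the $2r$-graph $D_c(H)$ are the entries of a matrix with rows indexed by $\ZZ_q$ and columns indexed by $V$.
We regard the elements of $\ZZ_q^2$ as ordered pairs of rows, and for $a,b\in\ZZ_q^2$ we put
\[
    P(a,b)=\{a+ib : 0\leq i<c\}.
\]

\begin{quote}\ttfamily\raggedright
For each
\begin{enumerate}
    \item $a,b\in\ZZ_q^2$,
    \item edge $I$ of $H$,
    \item and assignment to every $v\in I$ of a pair $(x_v,y_v)\in P(a,b)$ with $x_v\neq y_v$,
\end{enumerate}
make an edge of the entries $(x_v,v)$ and $(y_v,v)$, $v\in I$.
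\end{quote}

The rule gives $|D_c(H)|\leq q^4c^r|H|$.
The next proposition is a second moment calculation, carried out in Appendix~\ref{app:doubling}.

\begin{proposition}
\label{prop:doubling}
    If $H$ is $\frac{1}{4c+6}$-unavoidable, then $D_c(H)$ is $\frac{1}{2c}$-unavoidable.
\end{proposition}

We now define $r$-graphs $H(r,c)$ recursively.
The $1$-graph $H(1,c)$ has one vertex and one edge.
For $r\geq2$, we take $D_c\big(H(\lceil r/2\rceil,2c+3)\big)$ and, if $r$ is odd, drop the last vertex from each edge.
The result is $H(r,c)$.

\begin{proposition}
\label{prop:system}
    Let $r,c$ be positive integers and $w=2c+6$.
    Then $H(r,c)$ is $\frac{1}{2c}$-unavoidable and
    \[
        |H(r,c)|\leq w^r\,(3rw)^{9\lceil\log(r)\rceil}.
    \]
\end{proposition}

\begin{proof}
The first claim is clear for $r=1$.
It follows for all $r$ by induction from Proposition~\ref{prop:doubling}, since shrinking edges preserves unavoidability.

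For the second claim write $\rho(r,c)=|H(r,c)|/(2c+6)^r$.
Let $r\geq 2$, $r'=\lceil r/2\rceil$ and $c'=2c+3$, and note that $2c'+6=2w$.
As $2c\leq w$ and $q\leq 10w^2$, we have
\[
    |H(r,c)| \;\leq\; q^4\,c^{r'}(2w)^{r'}\rho(r',c') \;\leq\; 10^4w^8\cdot w^{r+1}\rho(r',c').
\]
Hence $\rho(r,c)\leq(3w)^9\rho(r',c')$.
After $\lceil\log(r)\rceil$ such steps we reach a $1$-graph, for which $\rho\leq1$.
The parameter $w$ doubles from one step to the next, so each step contributes a factor of at most $(3rw)^9$.
\end{proof}

\subsection{Modified main construction}
For $k\geq2$, we now put
\[
    t=\lceil\log(k)\rceil,\qquad \ell=\lceil k/t\rceil,\qquad c=2^{t-1}+1,\qquad n=2ct^2 .
\]
Take a matrix with $n$ rows whose columns are the vertices of $H(\ell,c)$.
Apply the rule of Section~\ref{sec:simple}, with $I$ restricted to the edges of $H(\ell,c)$.

Fix a coloring.
By symmetry we may assume that at least half of all the entries are red.
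Choose $T$ uniformly at random.
A column in which a fraction $x$ of the entries is red is red in all the rows of $T$ with probability at least $\max(0,x-t/n)^t$.
This function of $x$ is convex and nondecreasing.
By the inequalities of Jensen and Bernoulli, the expected fraction of columns that are red in all the rows of $T$ is at least
\[
    \left(\frac12-\frac tn\right)^t \;\geq\; 2^{-t}\left(1-\frac{2t^2}{n}\right) \;=\; 2^{-t}\,\frac{c-1}{c} \;=\; \frac1{2c}.
\]
By Proposition~\ref{prop:system}, for some $T$ these columns contain an edge $I$ of $H(\ell,c)$.
The edge made from $T\times I$ is then red.

\subsection{Counting}
We have $w=2c+6=2^t+8\leq 2^t(1+8/k)$ and $\ell\leq k$, so $w^\ell\leq\eul^8\,2^{k+t}$.
The numbers $n$, $\ell$ and $w$ are bounded by a polynomial in $k$.
The number of edges is therefore at most
\[
    n^t\,|H(\ell,c)| \;\leq\; n^t\cdot\eul^8\,2^{k+t}\cdot(3\ell w)^{9\lceil\log(\ell)\rceil} \;=\; 2^k\,k^{O(\log(k))}.
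\]
Our estimates count every choice made in the rules, including choices that repeat an edge.
So the edges can also be listed in time $2^k\,k^{O(\log(k))}$.

\appendix

\section{Proof of Proposition \ref{prop:doubling}}
\label{app:doubling}

\begin{proof}
Suppose that at least a fraction $\frac1{2c}$ of the vertices of $D_c(H)$ are red.
We must find a red edge.
Choose $a,b\in\ZZ_q^2$ uniformly and independently.
A pair $(x,y)\in\ZZ_q^2$ \emph{suits} a column $v$ if $x\neq y$ and both entries $(x,v)$ and $(y,v)$ are red.
A column is \emph{good} if some pair from $P(a,b)$ suits it.

Consider a column with $m$ red entries, and put $u=c(m-1)/q$, so that $u\leq c$.
We claim that
\begin{equation}
\label{eq:good}
    \prob[\text{the column is good}]\;\geq\;\frac{u-1/4}{c+1}.
\end{equation}
For $m\leq1$ the right side is negative, so assume $m\geq2$.
Let $X$ count the indices $0\leq i<c$ for which $a+ib$ suits the column.
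Since $q$ is a prime larger than $c$, these $c$ points are uniformly distributed and pairwise independent.
Hence
\[
    \mu:=\expt(X)=\frac{c\,m(m-1)}{q^2}\geq\frac{u^2}{c}
    \qquad\text{and}\qquad
    \expt(X^2)\leq\mu+\mu^2 .
\]
Starting with the Cauchy--Schwarz inequality, we get
\[
    \prob[X>0]\;\geq\;\frac{\mu^2}{\expt(X^2)}\;\geq\;\frac{\mu}{1+\mu}\;\geq\;\frac{u^2}{c+u^2}\;\geq\;\frac{\min(u^2,u)}{c+1}.
\]
In the last step we used $c+u^2\leq c+1$ when $u\leq1$, and $c+u^2\leq(c+1)u$ when $1\leq u\leq c$.
Both $u^2$ and $u$ are at least $u-1/4$, which proves \eqref{eq:good}.

The average of $m$ over the columns is at least $q/(2c)$.
As $q\geq 20c^2\geq c(8c+12)$, the average of $u$ is at least $\frac12-\frac1{8c+12}$.
By \eqref{eq:good}, the expected fraction of good columns is at least
\[
    \frac{1}{c+1}\left(\frac14-\frac1{8c+12}\right)=\frac1{4c+6}.
\]
So for some $a,b$ the good columns contain an edge $I$ of $H$.
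Assigning to each $v\in I$ a pair from $P(a,b)$ that suits it gives a red edge of $D_c(H)$.
\end{proof}

\end{document}
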